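\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\oG}{\overline{G}}

\begin{document}

\title[Probabilistic solution of American options]{A short proof of the probabilistic solution of American options}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \"Ust\"unel's theorem that the value of an American
option is the unique bounded continuous solution, in the sense of
distributions, of the associated variational inequality. Existence and
uniqueness both follow from one identity, obtained by carrying a test
function along the space-time flow of the diffusion. The Malliavin calculus
is not used, and neither hypoellipticity nor nondegeneracy is assumed.
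\end{abstract}

\maketitle

\section{Introduction}

The value of an American option with payoff $f$ should be characterized by a
variational inequality for the operator $K=\partial_t+A_t-r$, where $A_t$ is
the generator of the assets and $r$ is the interest rate. For a smooth
function the It\^o formula gives this at once, but the value is in general
not smooth. The elliptic case is classical (cf.\ \cite{BL}). \"Ust\"unel
\cite{U} proved existence and uniqueness in the sense of distributions when
$\partial_t+A_t$ is hypoelliptic and the diffusion is nondegenerate in the
sense of Malliavin. His proof uses an It\^o formula with values in the
distributions on the Wiener space, the positivity theory of these
distributions, Ornstein--Uhlenbeck regularization and the kernel theorem.

In this note we start the space-time diffusion $Z$ from a smooth density
$\phi$ instead of a point. For each Brownian path, the flow and the discount
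factor $l$ turn $\phi$ into another nonnegative test function $\phi_s$. For
suitable stopping times $\tau$, the ordinary It\^o formula then reads
$$
\int\phi(z)\Big(E\big[l_\tau(z)u(Z_\tau(z))\big]-u(z)\Big)dz
=E\int_0^\tau\langle u,K^*\phi_s\rangle\,ds\,.
$$
No derivative falls on $u$, so the identity passes from polynomials to
continuous functions. Concentrating $\phi$ at a point gives uniqueness, and
letting $\tau$ tend to zero gives existence. Besides the It\^o formula we
quote two textbook results. One says that a smooth stochastic differential
equation generates a flow of diffeomorphisms. The other, needed only for
existence and used in \cite{U} as well, is the martingale property of the
Snell envelope.

The transport of test functions by a stochastic flow is due to Kunita
\cite{K2}; Aebi \cite{A} also used flows to extend the It\^o formula to
continuous functions. The work closest to ours is the method of random test
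functions of Bally and Matoussi \cite{BM}, which was applied to obstacle
problems in \cite{BCEF,MX}. There the solution lies in a weighted Sobolev
space. One derives the stochastic partial differential equation of $\phi_s$,
justifies its use in the weak formulation, and concludes by an equivalence of
norms and the theory of reflected backward equations. Three choices let us
omit all these steps. We transport in space-time, so that $u$ needs no
regularity in time. We apply the It\^o formula to polynomials and never to
$\phi_s$. We stop all the trajectories at one common time, which removes the
need for moment estimates and makes the argument local. Another route goes
through Ishii's equivalence of distribution and viscosity solutions \cite{I}
and the comparison theory of viscosity solutions (cf.\ \cite{EKPPQ}); we need
neither. Finally, Peskir \cite{P} shows that probabilistic solutions of
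Dirichlet problems are distribution solutions, a result close to one half of
Theorem \ref{key} below.

Our uniqueness result, Theorem \ref{uniq}, covers both Theorems 4 and 5 of
\cite{U}, without finite variation in time and without time homogeneity. Our
existence result, Theorem \ref{exist}, gives Theorem 6 of \cite{U} on the
whole strip $(0,T)\times\R^d$, and not only where a transition density is
positive. We make explicit an integrability condition on the discount factor,
which holds whenever $r$ is bounded from below. It is used tacitly in
\cite{U}, and Remark \ref{needed} shows that it cannot be omitted.

\section{Preliminaries and notation}

Put $Q=[0,T)\times\R^d$ and $Q_R=[0,T)\times\{|x|<R\}$. Let $f\in C_b(\R^d)$.
Let $b,\sigma,r$ be smooth functions on $\oQ$ with values in $\R^d$,
$\R^d\otimes\R^n$ and $\R$, with $b$ and $\sigma$ bounded or, more generally,
of linear growth. We write
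$$
K=\partial_t+\tfrac12\sum_{i,j}(\sigma\sigma^*)_{ij}\,\partial_i\partial_j
+\sum_i b_i\,\partial_i-r
$$
and denote by $K^*$ the formal adjoint, so that
$\langle Ku,\phi\rangle=\langle u,K^*\phi\rangle$ for test functions $\phi$.

Let $W$ be an $\R^n$-valued Brownian motion with respect to a filtration
$(\calF_s)$ satisfying the usual conditions. For $z=(t,x)\in\oQ$ and
$0\le s\le T-t$, define $Z_s(z)=(t+s,X_s(z))$ and $l_s(z)$ by
$$
dX_s=b(Z_s)\,ds+\sigma(Z_s)\,dW_s,\quad X_0=x,\qquad
l_s=\exp\Big(-\int_0^s r(Z_v)\,dv\Big).
$$
We assume that
\begin{equation}\label{H}
E\Big[\sup_{s\le T-t}l_s(z)\Big]<\infty\qquad\text{for every }z\in\oQ .
\end{equation}
The value of the option is
$$
V(z)=\sup_{\tau\le T-t}E\big[l_\tau(z)f(X_\tau(z))\big],
$$
the supremum being over stopping times. This is the value function of
\cite{U} with the clock restarted at time $t$. It does not depend on the
choice of $W$ and $(\calF_s)$ (cf.\ \cite[Section 2.2]{PS}), and our proofs
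apply to every choice.

The first result that we quote is the flow theorem
(cf.\ \cite[Section 4.6]{K1}, \cite[Section V.2]{IW}).

\begin{theorem}\label{flow}
Consider an It\^o equation on $\R^N$ whose coefficients are smooth and
bounded, together with all their derivatives. Its solution $Z_s(z)$ started
from $z$ has a version such that, almost surely, every $Z_s$ is a
$C^\infty$-diffeomorphism of $\R^N$, and $Z_s(z)$, $Z_s^{-1}(z)$ and all their
derivatives in $z$ are jointly continuous in $(s,z)$.
\end{theorem}

We use it after a \emph{cutoff}. Given a compact set $C\subset\oQ$, replace
$b,\sigma,r$ by functions in $C_c^\infty(\R^{1+d})$ that agree with them on
$C$. By pathwise uniqueness, $Z(z)$ and $l(z)$ are unchanged until the path
leaves $C$. Theorem \ref{flow} now applies to $Z$, with $N=1+d$.

Let $G$ be a bounded, relatively open subset of $Q$. We write
$G^\circ=G\cap\{t>0\}$ and
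$$
\tau_G(z)=\inf\{s\ge0:\,Z_s(z)\notin G\}\le T-t\,.
$$
The next theorem takes the place of the extended It\^o formula of \cite{U}.

\begin{theorem}\label{key}
For $u\in C(\oG)$ the following are equivalent:
\begin{itemize}
\item[(a)] $Ku\le0$ in $\calD'(G^\circ)$;
\item[(b)] $E[l_\tau(z)u(Z_\tau(z))]\le u(z)$ for every $z\in G$ and every
stopping time $\tau\le\tau_G(z)$.
\end{itemize}
\end{theorem}

\begin{proof}
Neither statement is affected by a cutoff outside $\oG$, so we may use
Theorem \ref{flow} and assume that $l$ is bounded for $s\le T$. Fix a
nonzero $\phi\in\calD(G^\circ)$, $\phi\ge0$, with support $S$, and put
$$
\phi_s=\frac{l_s\,\phi}{|\det DZ_s|}\circ Z_s^{-1}.
$$
This is a nonnegative smooth function with compact support $Z_s(S)$. The
process $s\mapsto\phi_s$ is adapted and continuous in the $C^2$ norm, and
$\phi_0=\phi$. By a change of variables, for every continuous $g$,
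\begin{equation}\label{cv}
\int\phi(z)\,l_s(z)\,g(Z_s(z))\,dz=\langle g,\phi_s\rangle .
\end{equation}
For $k\ge1$ define
$$
\theta=\inf\{s:\,Z_s(S)\not\subset G\},\qquad
\theta_k=\theta\wedge\inf\{s:\,\|\phi_s\|_{C^2}\ge\|\phi\|_{C^2}+k\}.
$$
These are stopping times, since $\theta$ is the first zero of the distance
from $Z_s(S)$ to the closed set $(\R_+\times\R^d)\setminus G$. We have
$0<\theta_k\le\theta\le\tau_G(z)\le T$ for all $z\in S$, and
$\theta_k\uparrow\theta$. Moreover $\phi_s\in\calD(G^\circ)$ for $s<\theta$.

We claim that, for every stopping time $\tau\le\theta_k$,
\begin{equation}\label{id}
\int\phi(z)\Big(E\big[l_\tau(z)u(Z_\tau(z))\big]-u(z)\Big)dz
=E\int_0^\tau\langle u,K^*\phi_s\rangle\,ds\,.
\end{equation}
Suppose first that $u$ is a polynomial. For $z\in S$ the path stays in $\oG$
up to time $\tau$, so the It\^o formula gives
$$
E\big[l_\tau(z)u(Z_\tau(z))\big]-u(z)=E\int_0^\tau l_s(z)\,(Ku)(Z_s(z))\,ds\,.
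$$
Integrating against $\phi$, and using Fubini's theorem and \eqref{cv} with
$g=Ku$, we obtain \eqref{id}. Now for $s<\theta_k$ the function $K^*\phi_s$ is
supported in $G$ and bounded by a deterministic constant. Hence both sides of
\eqref{id} are continuous in $u$ for the uniform norm on $\oG$, and the claim
follows from the Weierstrass approximation theorem.

Assume (b), and take $\tau=h\wedge\theta_1$ in \eqref{id}. The left side is
nonpositive. Since $\theta_1>0$, bounded convergence gives
$$
\langle u,K^*\phi\rangle
=\lim_{h\downarrow0}\frac1h\,E\int_0^{h\wedge\theta_1}
\langle u,K^*\phi_s\rangle\,ds\le0\,,
$$
which is (a).

Assume (a), and fix $z_0\in G$ and a stopping time $\tau\le\tau_G(z_0)$. Apply
\eqref{id} to $\tau\wedge\theta_k$. The right side is nonpositive, so letting
$k\to\infty$ we get
\begin{equation}\label{avg}
E\int\phi(z)\,l_{\tau\wedge\theta}(z)\,u(Z_{\tau\wedge\theta}(z))\,dz
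\le\int\phi(z)u(z)\,dz\,.
\end{equation}
Let $\phi$ run through a sequence of probability densities in
$\calD(G^\circ)$ supported in balls centred at $z_0$ with radii tending to
zero; this is possible also when $z_0$ has time coordinate $0$. If
$s<\tau_G(z_0)$, the arc $Z_{[0,s]}(z_0)$ is a compact subset of $G$, so
eventually $\theta\ge s$ by the joint continuity of the flow. Thus
$\tau\wedge\theta\to\tau$ almost surely. By joint continuity and bounded
convergence, \eqref{avg} becomes
$E[l_\tau(z_0)u(Z_\tau(z_0))]\le u(z_0)$.
\end{proof}

\section{Uniqueness for the parabolic variational inequality}

We call $u\in C(\oQ)$ a \emph{solution} if
\begin{align}
&Ku\le0\ \text{ in }\calD'((0,T)\times\R^d),\qquad u\ge f,\label{v1}\\
&(f-u)\,Ku=0,\label{v2}\\
&u(T,\cdot)=f.\label{v3}
\end{align}
By \eqref{v1}, $-Ku$ is a Radon measure. So \eqref{v2} makes sense, and it
says that $Ku=0$ on the open set $\{u>f,\ t>0\}$. In \cite{U} these relations
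are tested against products $g(t)\gamma(x)$ of nonnegative functions. That
implies the formulation above, since every nonnegative test function is a
limit in $\calD$ of sums of such products (convolve with a product mollifier
and take Riemann sums).

\begin{theorem}\label{uniq}
If $u$ is a bounded solution, then $u=V$ on $\oQ$.
\end{theorem}

\begin{proof}
For $t=T$ this is \eqref{v3}. Fix $z=(t,x)\in Q$ and let
$\tau_R=\tau_{Q_R}(z)$ for $R>|x|$. Almost surely $\tau_R=T-t$ for large $R$.
In the limits $R\to\infty$ below we use dominated convergence, with the bound
$\|u\|_\infty\sup_s l_s$ given by \eqref{H}.

Let $\tau\le T-t$ be a stopping time. Apply Theorem \ref{key} to $u$ on $Q_R$,
with the time $\tau\wedge\tau_R$, and let $R\to\infty$. This gives
$$
u(z)\ge E[l_\tau u(Z_\tau)]\ge E[l_\tau f(X_\tau)],
$$
hence $u(z)\ge V(z)$.

If $u(z)=f(x)$, the choice $\tau=0$ shows that $u(z)\le V(z)$. Otherwise $z$
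belongs to $D=\{u>f\}$, which is a relatively open subset of $Q$ by
\eqref{v3}. Let $\tau^*$ be the exit time from $D$. By \eqref{v2} we may apply
Theorem \ref{key} to $-u$ on $D\cap Q_R$, with the time $\tau^*\wedge\tau_R$.
Letting $R\to\infty$, we find
$$
u(z)\le E[l_{\tau^*}u(Z_{\tau^*})]=E[l_{\tau^*}f(X_{\tau^*})]\le V(z).
\qedhere
$$
\end{proof}

\begin{remark}\label{needed}
The statements in \cite{U} ask only that $r$ be smooth. Their proofs, however,
apply Theorem 2 of that paper to the process $l$, and its hypotheses imply
\eqref{H}. Without such a condition uniqueness fails, even for Brownian
motion. Take $d=n=1$, $b=0$, $\sigma=1$ and $f=0$, so that $V=0$. Let
$\psi(y)=e^{-1/y}$ for $y>0$ and $\psi(y)=0$ otherwise, and put
$$
c(t,x)=\psi\big(T-t-e^{-x^2}\big),\qquad
u(t,x)=E\int_0^{T-t}c(t+s,x+W_s)\,ds\,.
$$
Then $u$ is smooth with bounded derivatives, $u>0$ for $t<T$, $u(T,\cdot)=0$
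and $\partial_tu+\frac12\partial_x^2u=-c$. Since $c$ vanishes in a
neighbourhood of $\{t=T\}$, the function $r=-c/u$ extends smoothly to $\oQ$.
For this $r$ we have $Ku=0$, so $u$ is a bounded solution different from $V$.
\end{remark}

\section{Existence of a solution}

We first check that the value is continuous.

\begin{lemma}\label{cont}
If $r$ is bounded from below, then $V\in C_b(\oQ)$.
\end{lemma}

\begin{proof}
For $s\le T$ put
$Y_s(z)=l_{s\wedge(T-t)}(z)\,f(X_{s\wedge(T-t)}(z))$. These variables are
uniformly bounded, and $V(z)=\sup_{\tau\le T}E[Y_\tau(z)]$. Hence $V$ is
bounded and
$$
|V(z_j)-V(z)|\le E\Big[\sup_{s\le T}|Y_s(z_j)-Y_s(z)|\Big].
$$
Let $z_j\to z$. Consider the event that $|X_s(z)|<R$ for all $s\le T-t$, and
make a cutoff outside $\overline{Q_R}$. On this event, by the joint continuity
in Theorem \ref{flow}, the paths from $z_j$ are unaffected by the cutoff for
large $j$, and the supremum above tends to zero. As $R\to\infty$ these events
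increase to a set of full probability, and bounded convergence concludes the
proof.
\end{proof}

The second result that we quote is the basic theorem of optimal stopping
(cf.\ \cite{E}, or \cite[Theorem 2.4 and Corollary 2.9]{PS} applied to the
Markov process $(Z,l)$ and the gain $lf(X)$). It says that, if \eqref{H} holds
and $V$ is continuous, then for every $z\in\oQ$ and every stopping time
$\tau\le T-t$,
\begin{equation}\label{snell}
E\big[l_\tau(z)V(Z_\tau(z))\big]\le V(z),
\end{equation}
with equality when $\tau\le\inf\{s:\,V(Z_s(z))=f(X_s(z))\}$.

\begin{theorem}\label{exist}
If $r$ is bounded from below, then $V$ is a bounded solution of
\eqref{v1}--\eqref{v3}, and it is the only one. For any smooth $r$ satisfying
\eqref{H}, $V$ is a solution whenever it is continuous.
\end{theorem}

\begin{proof}
By Lemma \ref{cont} and Theorem \ref{uniq}, it suffices to prove the last
assertion. Clearly $V\ge f$ and $V(T,\cdot)=f$. By \eqref{snell}, condition
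(b) of Theorem \ref{key} holds for $V$ on every $Q_R$, so $KV\le0$. By the
case of equality, it also holds for $-V$ on $\{V>f\}\cap Q_R$. Hence $KV=0$ on
$\{V>f,\ t>0\}$, which is \eqref{v2}.
\end{proof}

\begin{remark}
The proof of Theorem 6 in \cite{U} takes the boundedness and continuity of $V$
as known, so Theorem \ref{exist} applies in every case treated there.
Hypoellipticity matters only for regularity: if $K$ is hypoelliptic, then
\eqref{v2} shows that $V$ is smooth on $\{V>f,\ t>0\}$.
\end{remark}

\end{document}
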